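\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Neumaier's theorem for co-edge-regular graphs\\ with any number of eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A $k$-regular graph on $n$ vertices is co-edge-regular if all non-adjacent pairs have equally many common neighbors. O recently extended Neumaier's theorem on strongly regular graphs with fixed smallest eigenvalue to co-edge-regular graphs with four distinct eigenvalues and two $\lambda$-values. We restrict neither the number of eigenvalues nor the number of $\lambda$-values. Let $G$ be a large connected co-edge-regular graph with smallest eigenvalue at least $-t$ and $k<n-2-(t-1)^2/4$. If $n/k^2$ is small, then $G$ is a clique extension of a grid or the complement of a regular bipartite graph. In general, $G$ is close to the block graph of a design with boundedly many classes of points. Our main theorem is exact: if $n/k$ is large and few vertices lie on an edge shared by two large maximal cliques, then $G$ is a Steiner graph, a Latin square graph, a grid, or one of the graphs that Ge and Koolen obtained from resolvable designs. In particular, Neumaier's theorem holds for the co-edge-regular graphs in primitive association schemes with any fixed number of classes.
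\end{abstract}

\section{Introduction}

We follow Brouwer and Haemers~\cite{BH} for graph spectra and association schemes, and Brouwer and Van Maldeghem~\cite{BvM} for strongly regular graphs and designs.

A $k$-regular graph on $n$ vertices is \emph{co-edge-regular} if every pair of distinct non-adjacent vertices has the same number $\mu$ of common neighbors. The number of triangles on an edge $xy$ is denoted by $\lambda(x,y)$, and these numbers are the \emph{$\lambda$-values} of the graph. For an integer $t\ge2$, let $\cG_t$ be the class of connected co-edge-regular graphs with smallest eigenvalue at least $-t$ and
\[
k<n-2-(t-1)^2/4.
\]
This inequality only excludes graphs whose complement has bounded valency.

Neumaier~\cite{N} proved that a large connected non-complete strongly regular graph with fixed smallest eigenvalue is a Steiner graph, a Latin square graph or a complete multipartite graph. Several authors have asked how much of this survives in $\cG_t$. Koolen, Gebremichel, Yang and Yang~\cite{KGYY} bounded $\mu$, and Yang, Gebremichel, Ur Rehman, Yang and Koolen~\cite{YGRYK} settled the case $t=3$, $\mu\ge9$. Tan, Koolen and Xia~\cite{TKX} conjectured a classification of the large members of $\cG_t$ with four distinct eigenvalues. Ge and Koolen~\cite{GK} found counterexamples, and further examples are due to van Dam, Ge and Koolen~\cite{vDGK}. The closest result to ours is the theorem of O~\cite{O}, who classified the large members of $\cG_t$ with four distinct eigenvalues and two $\lambda$-values. These two assumptions place the graph in a $3$-class association scheme, and the proof in~\cite{O} works inside that scheme.

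We need four families. The \emph{block graph} of a design has the blocks as vertices, two being adjacent when they meet. A \emph{Steiner graph} is the block graph of a $2$-$(v,r,1)$ design, and a \emph{Latin square graph} is the block graph of a transversal design of index one. A \emph{grid} is the line graph of a complete bipartite graph. A \emph{Ge--Koolen graph}~\cite[Section~4]{GK} arises from the block graph of a resolvable $2$-$(v,r,1)$ design by also joining blocks in the same class of the resolution. The \emph{$b$-clique extension} of a graph, for $b\ge1$, replaces each vertex by $b$ mutually adjacent copies.

In this paper, we treat $\cG_t$ with no assumption on the number of eigenvalues or of $\lambda$-values. Our first theorem applies to the whole class.

\begin{thm}\label{thm:all}
Let $t\ge2$ and $0<\varepsilon<1$. There are $\delta=\delta(t)>0$ and $C=C(t,\varepsilon)$ such that every $G\in\cG_t$ has the following properties.
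\begin{enumerate}
\item[(I)] If $n\le\delta k^2$, then $G$ is the $(\mu/2)$-clique extension of a grid or the complement of a regular bipartite graph.
\item[(II)] If $k\ge C$, then there are a family $\cL$ of maximal cliques, a partition of $\cL$ into at most $C$ classes, and integers $w_{ij}$ as follows. Every vertex lies in at most $t$ members of $\cL$, and these contain all but at most $\varepsilon k$ of its neighbors. For every $L\in\cL$, all but at most $\varepsilon k$ cliques $M\in\cL$ satisfy $|L\cap M|=w_{ij}$, where $i$ and $j$ are the classes of $L$ and $M$.
\end{enumerate}
\end{thm}

View the cliques as points and the vertices as blocks. Then (II) says that $G$ is close to the block graph of a design in which the number of blocks on two points depends only on their classes. The bound on the smallest eigenvalue does not suffice for this, as the line graphs of Paley graphs show.

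Call a maximal clique a \emph{line} if it has at least $h$ vertices, where $h=h(t)$ is the constant of Lemma~\ref{lem:lines}. A vertex is \emph{singular} if two lines through it have a second vertex in common. Our main result says that, once $n/k$ is large, every graph outside the four families has a positive proportion of singular vertices.

\begin{thm}\label{thm:main}
For every $t\ge2$ there is $\delta>0$ such that every $G\in\cG_t$ with $n\ge k/\delta$ and with at most $\delta n$ singular vertices is a Steiner graph, a Latin square graph, a grid or a Ge--Koolen graph.
\end{thm}

The large graphs with $n<k/\delta$ are listed in Theorem~\ref{thm:all}(I). The hypothesis on singular vertices follows from each of several geometric, spectral and numerical conditions.

\begin{cor}\label{cor:four}
For every $t\ge2$ there is $C$ such that a graph $G\in\cG_t$ with $n\ge Ck$ belongs to one of the four families whenever one of the following holds.
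\begin{enumerate}
\item[(a)] $G$ is the point graph of a partial linear space with at most $t$ lines on each point.
\item[(b)] Some eigenvalue of $G$ has multiplicity at least $(1-1/C)n$.
\item[(c)] The largest and the smallest $\lambda$-value satisfy $\lambda_{\max}\le2\lambda_{\min}-C$.
\item[(d)] The average $\lambda$-value, which equals $k-1-\mu(n-k-1)/k$, is at most $k/(t-1)-C$.
\end{enumerate}
\end{cor}

\begin{cor}\label{cor:scheme}
Fix $t$ and $d$. Let $G$ be a co-edge-regular graph, neither complete nor edgeless, with smallest eigenvalue at least $-t$. If $G$ is a union of classes of a primitive symmetric $d$-class association scheme, then, with finitely many exceptions, $G$ is a Steiner graph or a Latin square graph.
\end{cor}

For $d=2$ this is Neumaier's theorem, which we do not use. For $d=3$ it gives the primitive case of the theorem of O.

The proofs start from one observation. Averaging the definition of co-edge-regularity over two lines expresses their intersection number through the square and the cube of the matrix of all intersection numbers. Hence the rows of this matrix fall into boundedly many clusters. Without singular vertices, this determines the mean and the variance of the number of neighbors that a vertex has on a line. The resulting inequalities leave only $\mu=r^2$, $r^2-1$ and $r^2-r$, where $r$ is the number of lines through a typical vertex. A last argument removes all exceptional vertices and lines.

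Section~\ref{sec:tools} collects the facts about lines, Section~\ref{sec:proofs} contains the proofs, and Section~\ref{sec:remarks} says what remains open.

\section{Definitions and Tools}\label{sec:tools}

Let $G\in\cG_t$ have adjacency matrix $A$. Then $G$ is not complete, $\mu\ge1$, and $n\le k^2+1$. We write $J$ for an all-ones matrix, $e_i$ for a standard basis vector, and $\chi_X$ for the characteristic vector of $X$. Unless we say otherwise, the constants in $O(\cdot)$ depend only on $t$.

\begin{thm}[Koolen, Gebremichel, Yang and Yang~\cite{KGYY}]\label{thm:mu}
For every integer $t\ge2$ there is $C(t)$ such that a connected co-edge-regular graph with smallest eigenvalue at least $-t$ and $k\ge C(t)$ has $\mu\le t^2(t-1)$ or $n-k-1\le(t-1)^2/4+1$.
\end{thm}

Thus $\mu=O(1)$ on $\cG_t$. The next lemma is standard. Its arguments go back to Bose and Laskar~\cite{BL} and Hoffman~\cite{H}; see also~\cite{KGLY,KGYY,O}.

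\begin{lem}\label{lem:lines}
If $h=h(t)$ is large enough, then the lines of every $G\in\cG_t$ have the following properties.
\begin{enumerate}
\item[(i)] A vertex outside a line has at most $\mu$ neighbors on it. Two lines share at most $\mu$ vertices.
\item[(ii)] Every vertex is on at most $t$ lines. Two vertices that are on $t$ lines each have at most one line in common.
\item[(iii)] All but $O(1)$ neighbors of a vertex $x$ lie on exactly one line through $x$.
\item[(iv)] Every edge $xy$ satisfies $\lambda(x,y)=\sum_{L\ni x,y}|L|+O(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
A vertex outside a maximal clique has a non-neighbor in it. This gives (i).

Suppose that (ii) fails. Let $X$ be one vertex and $\mathcal M$ a set of $t+1$ lines through it, or let $X$ be the two offending vertices and $\mathcal M$ the set of lines meeting $X$. Put $p=2t^2$. For large $h$, part (i) lets us choose greedily $p$-sets $Q_L\subseteq L\setminus X$, for $L\in\mathcal M$, such that $Q_L$ misses the other lines of $\mathcal M$ and has no neighbor in $X\setminus L$ or in another $Q_M$. Let $f$ be $1$ on $X$, $-|X\cap L|/p$ on $Q_L$, and $0$ elsewhere. Then
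\[
0\le f^\top(A+tI)f=\chi_X^\top(A+tI)\chi_X-\Bigl(1-\frac{t-1}p\Bigr)\sum_{L\in\mathcal M}|X\cap L|^2.
\]
In the first case the first term on the right is $t$ and the sum is $t+1$. In the second case they are $2t+2$ and at least $2t+4$. Either way the right side is negative, a contradiction.

For (iii), take a largest coclique in the neighborhood of $x$. By interlacing it has at most $t^2$ vertices, so only $O(1)$ neighbors of $x$ are adjacent to two of them. Since the coclique is largest, the other neighbors of $x$ split into at most $t^2$ cliques, one for each of its vertices. Together with $x$, each of these lies in a line or has fewer than $h$ vertices. By (i) and (ii), only $O(1)$ neighbors of $x$ are on two lines through $x$. This proves (iii), and (iv) follows from (i)--(iii).
\end{proof}

We fix such an $h$ with $h>t\mu+t^2$ for all $G\in\cG_t$. Then every line through $x$ has a vertex on no other line through $x$. Since $\sum_{y\sim x}\lambda(x,y)=k(k-1)-\mu(n-k-1)$, Lemma~\ref{lem:lines} gives, for every vertex $x$,
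\begin{equation}\label{eq:sums}
\sum_{L\ni x}|L|=k+O(1),\qquad\sum_{L\ni x}|L|^2=k^2-\mu n+O(k).
\end{equation}

\section{Proofs of Theorems~\ref{thm:all} and~\ref{thm:main}}\label{sec:proofs}

We begin with notation and two lemmas. Given $\eta\ge h/k$, call a line \emph{long} if it has at least $\eta k$ vertices, and put $\ell_L=|L|/k$. Let $B$ be the incidence matrix of vertices and long lines, let $D$ be the diagonal matrix of the orders of the long lines, and set
\[
W=B^\top B-D,\qquad Y=A+I-BB^\top,\qquad v_L=We_L/\sqrt k.
\]
So $W_{LM}=|L\cap M|\le\mu$ for $L\ne M$, and $W_{LL}=0$. Row $L$ of $W$ has sum at most $t|L|$. Hence $\|v_L\|=O(1)$, $\tr W^2=O(k^2)$ and $\|W\|=O(k)$. The matrix $Y$ has bounded entries, of which $O(\eta k)$ in each row are non-zero. For distinct non-adjacent $x$ and $y$, expanding $(A+I)^2$ gives
\begin{equation}\label{eq:basic}
\mu=(BWB^\top)_{xy}+\sum_{M\ni y}(Y\chi_M)_x+\sum_{L\ni x}(Y\chi_L)_y+(Y^2)_{xy},
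\end{equation}
where the sums are over long lines. For long lines $L$ and $M$, possibly equal, define
\begin{equation}\label{eq:Psi}
\begin{aligned}
\Psi_{LM}&=\mu-\Bigl(\frac1{|L|}+\frac1{|M|}\Bigr)(W^2)_{LM}-\frac{(W^3)_{LM}}{|L||M|}\\
&=\mu-\Bigl(\frac1{\ell_L}+\frac1{\ell_M}\Bigr)v_L^\top v_M-\frac{v_L^\top Wv_M}{k\,\ell_L\ell_M}.
\end{aligned}
\end{equation}

\begin{lem}\label{lem:error}
For every vertex $x$ and every long line $L$,
\[
\sum_y\bigl|(BWB^\top)_{xy}-\mu\bigr|=O(\eta k^2),\qquad\sum_M\ell_M\,|W_{LM}-\Psi_{LM}|=O(\eta k).
\]
\end{lem}

\begin{proof}
The matrices $YBB^\top$, $BB^\top Y$ and $Y^2$ have absolute row sums $O(\eta k^2)$. The vertices $y$ equal or adjacent to $x$ contribute $O(k)$. So \eqref{eq:basic} gives the first estimate. The second follows from the first, because $B^\top B=D+W$ yields
\[
W-\Psi=D^{-1}B^\top\bigl(BWB^\top-\mu J\bigr)BD^{-1}.\qedhere
\]
\end{proof}

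The next proof truncates the spectrum of $W$, as in the weak regularity lemma of Frieze and Kannan~\cite{FK}. Lemma~\ref{lem:error} turns this weak approximation into a statement about individual entries.

\begin{lem}\label{lem:cluster}
For $0<\varepsilon,\beta<1$ there is $C=C(t,\varepsilon,\beta)$ with the following property. If $k\ge C$, then the lines of order at least $\varepsilon k$ can be split into at most $C$ classes so that, for $L$ and $L'$ in the same class, $W_{LM}=W_{L'M}$ for all but at most $\beta k$ lines $M$ of order at least $\varepsilon k$.
\end{lem}

\begin{proof}
Let $\gamma$ and $\eta<\varepsilon$ be small positive constants. Let $U$ be spanned by the eigenvectors of $W$ whose eigenvalues exceed $\gamma k$ in absolute value. As $\tr W^2=O(k^2)$, we have $\dim U=O(\gamma^{-2})$. Split the lines of order at least $\varepsilon k$ into boundedly many classes so that, within a class, the numbers $\ell_L$ differ by at most $\gamma$ and the projections of the $v_L$ onto $U$ are at distance at most $\gamma$.

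Let $L$ and $L'$ be in one class. Then $\|W(v_L-v_{L'})\|=O(\gamma k)$. Since
\[
\Psi_{LM}=\mu-\Bigl(\frac1{\ell_L}+\frac1{\ell_M}\Bigr)\frac{(Wv_L)_M}{k^{1/2}}-\frac{(W^2v_L)_M}{k^{3/2}\ell_L\ell_M},
\]
the sum of $(\Psi_{LM}-\Psi_{L'M})^2$ over the lines $M$ with $\ell_M\ge\varepsilon$ is $O(\gamma^2\varepsilon^{-6}k)$. If $W_{LM}\ne W_{L'M}$, then one of $|\Psi_{LM}-\Psi_{L'M}|$, $|W_{LM}-\Psi_{LM}|$ and $|W_{L'M}-\Psi_{L'M}|$ is at least $1/3$. By Lemma~\ref{lem:error}, this happens for $O(\gamma^2\varepsilon^{-6}+\eta/\varepsilon)k$ such lines $M$. This is at most $\beta k$ for small $\gamma$ and $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
For (II), let $\cL$ consist of the lines of order at least $\varepsilon k/(2t)$. The statement about vertices follows from Lemma~\ref{lem:lines}. Partition $\cL$ by Lemma~\ref{lem:cluster} with $\beta=\varepsilon/2$, and choose a representative of each class. Refine the partition so that, for every representative $L_0$, the entry $W_{L_0M}$ depends only on the class of $M$. These entries are the required $w_{ij}$.

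For (I), it suffices to consider a sequence of graphs with $n=o(k^2)$. By \eqref{eq:sums}, every vertex is on exactly one line of order $k-o(k)$. Call these lines \emph{big}. They partition the vertex set into $q\ge2$ parts. Let $P$ be the graph of the edges between different big lines, and let $P(z)$ be the neighborhood of $z$ in it, so $|P(z)|=o(k)$. Let $\alpha(z,L)$ be the number of neighbors of $z$ on $L$. For distinct big lines $L,M$ and non-adjacent $x\in L$, $y\in M$,
\[
\mu=\alpha(x,M)+\alpha(y,L)+|P(x)\cap P(y)|.
\]
For fixed $y$, the sum of the last term over $x\in L$ is at most $\mu|P(y)|=o(k)$. So $\alpha(x,M)=\mu-\alpha(y,L)$ for all but $o(k)$ vertices $x\in L$. Hence $\alpha(y,L)$ is the same for all $y\in M$. Likewise $\alpha(x,M)$ is the same for all $x\in L$, and the two values add up to $\mu$. Counting the edges between $L$ and $M$ shows that both equal $\mu/2$. Therefore $P(x)\cap P(y)=\emptyset$ for all non-adjacent $x,y$, that is, every $P(z)$ is a clique of $G$.

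If $q=2$, then $G$ is the complement of a regular bipartite graph. Let $q\ge3$, and let $z$ be on the big line $L$. If $x,x'\in P(z)$ are on different big lines, then $x'$ lies in the clique $P(x)$, so $x$ and $x'$ have the same $\mu/2$ neighbors on $L$. As $q\ge3$, all vertices of $P(z)$ have the same neighbors on $L$. Adding these to $P(z)$ gives a clique with $\mu/2$ vertices on every big line, and this clique is the vertex set of a component of $P$. The big lines and the components of $P$ exhibit $G$ as the $(\mu/2)$-clique extension of a grid.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the theorem fails. Then there is a sequence of graphs in $\cG_t$, none in the four families, with $n/k\to\infty$ and with $o(n)$ singular vertices. We pass to subsequences freely. So we may assume that $\mu$ is constant and $n/k^2\to\nu$.

Let $\nu=0$. By Theorem~\ref{thm:all}(I), $G$ is the $(\mu/2)$-clique extension of a grid, and both sides of the grid tend to infinity because $n/k\to\infty$. If $\mu=2$, then $G$ is a grid, and if $\mu>2$, then every vertex is singular. Both are excluded, so $\nu>0$. From now on, implicit constants may depend on $\nu$.

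We may assume that $n^{-1}\sum_{|L|\ge k/m}|L|$ converges for every positive integer $m$. The limits increase with $m$ and are at most $t$. So we can let $\eta\to0$ slowly enough that $\eta k\to\infty$ and
\begin{equation}\label{eq:tight}
\lim_{\varepsilon\to0}\ \limsup_{n\to\infty}\ \frac1n\sum_{\eta k\le|L|<\varepsilon k}|L|=0.
\end{equation}
Long lines refer to this $\eta$. \emph{Almost all} means all but $o(n)$ vertices, or all but $o(n^2)$ pairs of vertices. By \eqref{eq:sums}, the long lines through any vertex satisfy
\begin{equation}\label{eq:ell}
\sum\ell_L=1+o(1),\qquad\sum\ell_L^2=1-\mu\nu+o(1).
\end{equation}
In particular there are at least two of them. Since there are $o(n)$ singular vertices, $W$ has only $o(k^2)$ entries greater than $1$.

\medskip\noindent\emph{The typical vertices.}

\begin{claim}\label{cl:r}
There are integers $r\ge2$ and $0\le j\le r$ with $j\ne r-1$ and $\mu=r^2-j$ such that almost all vertices lie on exactly $r$ long lines, of which $j$ have $\Psi_{LL}=o(1)$ and $r-j$ have $\Psi_{LL}=1+o(1)$.
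\end{claim}

\begin{proof}
Fix a small $\gamma>0$. We first discard long lines of total order $O(\gamma n)$ and split the rest into boundedly many \emph{cells}, so that $\Psi$ varies by at most $\gamma$ on the product of any two cells.

By \eqref{eq:tight}, we may discard the lines with $\ell_L<\varepsilon$, for a suitable $\varepsilon>0$. On the remaining lines, \eqref{eq:Psi} is a Lipschitz function of $\ell_L,\ell_M,v_L,v_M$ with constant $O(\varepsilon^{-3})$. Let $\beta$ be small compared with $\gamma\varepsilon^3$. For $\varepsilon'<\varepsilon$, let $v_L'$ be the restriction of $v_L$ to the long lines $M$ with $\ell_M<\varepsilon'$. Then $\sum_L\|v'_L\|^2\le(\mu t/k)\sum_{\ell_M<\varepsilon'}|M|$. So by \eqref{eq:tight} we can choose $\varepsilon'$ such that the lines with $\|v'_L\|>\beta$ have total order at most $\gamma n$. Discard them too. Lemma~\ref{lem:cluster}, applied with $\varepsilon'$ and $\beta^2/\mu^2$, splits the remaining lines into boundedly many classes within which $\|v_L-v_{L'}\|\le3\beta$. Refining so that $|\ell_L-\ell_{L'}|\le\beta$ gives the cells. Finally, by discarding the smallest cells, we may assume that each cell has $\Omega(k)$ lines, with a constant depending on $\gamma$.

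Call a pair of remaining lines \emph{bad} if $W_{LM}>1$ or $|W_{LM}-\Psi_{LM}|>\gamma$. By Lemma~\ref{lem:error} there are $o(k^2)$ bad pairs. So every cell contains a pair that is not bad, and hence $\Psi_{LL}$ is within $2\gamma$ of $0$ or $1$ for every remaining line $L$.

Sort the vertices on no discarded line according to the multiset of cells of their long lines. There are boundedly many sorts, so all but $O(\gamma n)$ vertices belong to sorts with $\Omega(n)$ vertices. By Lemma~\ref{lem:error}, such a sort contains vertices $x,y$ with $(BWB^\top)_{xy}=\mu$ and with no bad pair $L\ni x$, $M\ni y$. Therefore every vertex $z$ of this sort satisfies
\[
\sum_{L,M\ni z}\Psi_{LM}=\mu+O(\gamma).
\]
Only $o(n)$ vertices lie on two distinct lines forming a bad pair. For the other vertices $z$, each term with $L\ne M$ is $1+O(\gamma)$. So if $z$ is on $r$ long lines, $c$ of which have $\Psi_{LL}$ close to $1$, then $\mu=r(r-1)+c$. As $0\le c\le r$, this determines $r$ and $c$. Put $j=r-c$ and let $\gamma\to0$.

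It remains to exclude $c=1$. If $c\ge1$, then for a fixed small $\gamma$ some cell has $\Psi_{LL}$ close to $1$. All pairs in this cell that are not bad meet. So $\Omega(n)$ vertices lie on two of its lines, and $c\ge2$.
\end{proof}

By Claim~\ref{cl:r} and Lemma~\ref{lem:error},
\begin{equation}\label{eq:j}
\text{almost all $(x,y)$ have exactly $j$ disjoint pairs of long lines $L\ni x$, $M\ni y$.}
\end{equation}

\begin{claim}\label{cl:j}
Either $j\le1$, or $j=r$ and, for almost all pairs $(x,y)$, every long line through $x$ misses exactly one long line through $y$.
\end{claim}

\begin{proof}
Assume $j\ge2$. Call a long line $L$ \emph{typical} if $\Psi_{LL}=\omega_L+o(1)$ with $\omega_L\in\{0,1\}$, and all but $o(|L|)$ of its vertices are non-singular and on exactly $r$ long lines. With suitable error terms, almost all vertices are as in Claim~\ref{cl:r} and lie on typical long lines only. Call these vertices typical too.

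Let $L$ be typical, write $\ell=\ell_L$ and $\omega=\omega_L$, and define $d$ by
\[
(r-1)d=\mu-\omega-2(r-1)=(r-1)^2+1-j-\omega.
\]
Note that $d<r-1$. We have $(W^2)_{LL}=(r-1+o(1))|L|$, so \eqref{eq:Psi} gives
\begin{equation}\label{eq:cube}
(W^3)_{LL}=\bigl((r-1)d+o(1)\bigr)|L|^2.
\end{equation}
Consider the bounded integer random variable $\alpha=(BWe_L)_y$, where $y$ is a uniformly random vertex. For almost all $y$ it counts the long lines through $y$ that meet $L$, and is at most $r$. Its sum over all $y$ is $\sum_{x\in L}\sum_{M\ni x,\,M\ne L}|M|$, and the sum of its squares is $(WDW+W^3)_{LL}$. Only $o(k)$ entries in row $L$ of $W$ exceed $1$. So \eqref{eq:ell} and \eqref{eq:cube} give
\begin{equation}\label{eq:moments}
\E\alpha=\frac{\ell(1-\ell)}\nu+o(1),\qquad\E\,\alpha(\alpha-1)=\frac{(r-1)d\,\ell^2}\nu+o(1).
\end{equation}

A \emph{profile} is a subsequential limit of the $r$-tuples $((\ell_L,\omega_L))_{L\ni x}$ of typical vertices $x$, in which every $\ell$ is positive. By \eqref{eq:tight}, the tuples of almost all vertices are within $o(1)$ of a profile. For an entry $(\ell,\omega)$ of a profile, put
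\[
\bar\alpha=\frac{\ell(1-\ell)}\nu,\qquad\theta=\frac{(r-1)\ell}{1-\ell}.
\]
By \eqref{eq:ell}, every profile has $\sum\ell=1$ and $\mu\nu=1-\sum\ell^2$. Hence
\begin{equation}\label{eq:defect}
\sum(r-\bar\alpha)=j,\quad\text{and every term is non-negative.}
\end{equation}
By the Cauchy--Schwarz inequality, each entry satisfies $\mu\nu\le1-\ell^2-(1-\ell)^2/(r-1)$, with equality only if the other $r-1$ values of $\ell$ are equal. This is the left inequality in
\begin{equation}\label{eq:two}
\frac{\mu\theta}{r-2+2\theta}\le\bar\alpha\le1+d\theta.
\end{equation}
The right inequality says that the variance in \eqref{eq:moments} is non-negative. Comparing the two ends and substituting $\mu=(r-1)(d+2)+\omega$, we obtain
\begin{equation}\label{eq:factor}
(2\theta-1)(d\theta-r+2)\ge\omega\theta.
\end{equation}

If $r=2$, then $j=2$, $\bar\alpha=1$ and $d=0$. So $\alpha=1$ with probability $1-o(1)$, as claimed. Let $r\ge3$, and call an entry \emph{small} if $\theta\le1/2$. For an entry that is not small, \eqref{eq:factor} gives
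\begin{equation}\label{eq:notsmall}
d\theta\ge r-2\ \text{ if }\omega=0,\qquad\theta>1\ \text{ if }\omega=1.
\end{equation}
Indeed, $\omega=1$ and $1/2<\theta\le1$ would give $d\theta\ge r-1$. If $j=r$, then $\omega=0$ and $d=r-2$, so an entry that is not small has $\theta\ge1$, that is, $\ell\ge1/r$. Otherwise $2\le j\le r-2$, and such an entry has $\theta>2/3$.

\emph{Step 1. If some profile has no small entry, then the claim holds.}

Let $j=r$. Then every $\ell$ in this profile equals $1/r$. Since $\sum\ell^2$ is the same for all profiles, the same holds in every profile. So $\nu=1/r^2$, and by \eqref{eq:moments}, $\alpha$ has mean $r-1+o(1)$ and variance $o(1)$, as claimed.

Let $2\le j\le r-2$ and $c=r-j$. We derive a contradiction. For each entry of the profile put $u=\mu\ell-(r-1)$, so that $\sum u=c$. Since $\alpha$ is an integer, $\E(\alpha-r)(\alpha-r+1)\ge0$. By \eqref{eq:moments} this reads $(\mu-\omega)\ell^2-2(r-1)\ell+r(r-1)\nu\ge0$. Multiplying by $\mu$ gives
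\[
u^2\ge\omega\mu\ell^2+\sigma,\qquad\text{where}\quad
\sigma=r(r-1)\Bigl(\sum\ell^2-\frac1r\Bigr)=\frac{r(r-1)}{\mu^2}\Bigl(\sum u^2-\frac{c^2}r\Bigr)\ge0.
\]
Each of the $c$ entries with $\omega=1$ has $\ell>1/r$ by \eqref{eq:notsmall}, so $u>0$. Then $\sqrt\mu\,u\ge\mu\ell=u+r-1$, and $\mu<r^2$ gives $u>1$. It follows that $\sum u^2>c$, so $\sigma>(r-1)cj/\mu^2$. It also follows that some entry with $\omega=0$ has $u<0$. For this entry \eqref{eq:notsmall} says $\ell\ge(r-2)/(\mu-r)$, that is, $u\ge-c/(\mu-r)$. So $u^2\ge\sigma$ gives
\[
\Bigl(\frac\mu{\mu-r}\Bigr)^2>\frac{(r-1)j}c>2.
\]
But $r\ge4$ and $\mu\ge r^2-r+2$, so $\mu/(\mu-r)\le7/5$, a contradiction.

\emph{Step 2. No profile has two small entries.}

By \eqref{eq:two}, a small entry satisfies
\begin{equation}\label{eq:small}
r-\bar\alpha\ge r-1-\frac d2\ge\frac{r-1}2+\frac{j-1}{2(r-1)}.
\end{equation}
For $j\le r-2$, two small entries contradict \eqref{eq:defect}. For $j=r$, they must both have $\bar\alpha=r/2$ and $\theta=1/2$. Then the left inequality in \eqref{eq:two} is an equality for the first small entry $\ell$, so all other values in the profile equal $(1-\ell)/(r-1)=2\ell$. This is impossible, as the second small entry also has the value $\ell$.

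\emph{Step 3. Some profile has no small entry.}

Otherwise every profile has exactly one. Call a long line small if its value of $\theta$ is below $3/5$. Almost every vertex $x$ is then on exactly one small line $L_x$. Let $\ell_*$ and $\alpha_*$ be the limits of the averages of $\ell_{L_x}$ and of $\ell_{L_x}(1-\ell_{L_x})/\nu$ over these vertices. By \eqref{eq:tight} we have $\ell_*>0$, and hence $\ell_*/\nu>\alpha_*$.

Count the quadruples $(x,M,y,M')$ in which $M\ni x$ and $M'\ni y$ are disjoint long lines. By \eqref{eq:j} there are $(j+o(1))n^2$ of them. The line $M$ is small in $(r-\alpha_*+o(1))n^2$ of them, and so is $M'$. Both are small in at most $(1+o(1))n^2$. So if neither is small in $(z+o(1))n^2$ of them, then
\[
0\le z\le j+1-2(r-\alpha_*).
\]
For $j\le r-2$ this contradicts \eqref{eq:small}. Hence $j=r$, $z\le2\alpha_*-r+1$, and $\alpha_*\le r/2$ by \eqref{eq:small}.

We now bound $z$ from below. Apart from lines of total order $o(n)$, every small line $L$ is typical, and all but $o(|L|)$ of its vertices are non-singular and on exactly $r-1$ further long lines, each of order at least $(1/r-o(1))k$. This gives $(r-1+o(1))|L|$ lines meeting $L$, none of them small. By \eqref{eq:cube} with $d=r-2$, at least $(r-1-o(1))|L|^2$ ordered pairs $(M,M')$ of them are disjoint. Each such pair yields $|M'|$ quadruples, with $\{x\}=L\cap M$ and $y\in M'$, and $x$ determines $L$. Since $\sum_{L\text{ small}}|L|^2=(\ell_*+o(1))nk$, we get
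\[
2\alpha_*-r+1\ge z\ge\frac{r-1}r\cdot\frac{\ell_*}\nu>\frac{r-1}r\,\alpha_*.
\]
So $\alpha_*>r(r-1)/(r+1)\ge r/2$, a contradiction. Steps~1 and~3 prove the claim.
\end{proof}

According as $j=0$, $j=1$ or $j=r$, let
\[
(a_1,\dots,a_p)=(r),\qquad(r-1,1)\qquad\text{or}\qquad(1,\dots,1),
\]
where $p=r$ in the last case. In the second case $r\ge3$, since $j\ne r-1$. Let $T_{ii'}=0$ if $i=i'$ and $a_i=1$, and let $T_{ii'}=1$ otherwise. Then $\sum_{i,i'}a_ia_{i'}T_{ii'}=\mu$.

Given disjoint sets $\cP_1,\dots,\cP_p$ of long lines with union $\cP$, write $T_{LM}=T_{ii'}$ for $L\in\cP_i$ and $M\in\cP_{i'}$. Call a vertex \emph{good} if its long lines consist of $a_i$ members of $\cP_i$ for each $i$, and no two of them share another vertex.

\begin{claim}\label{cl:classes}
There are such sets $\cP_i$ and positive constants $s_i$ for which almost all vertices are good and, uniformly for $L\in\cP_i$,
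\begin{itemize}
\item[$(*)$] $\ell_L=s_i+o(1)$, all but $o(k)$ vertices of $L$ are good, and $W_{LM}=T_{LM}$ for all but $o(k)$ lines $M\in\cP$.
\end{itemize}
\end{claim}

\begin{proof}
If $j=0$, let $\cP_1$ consist of all long lines. If $j=1$, let $\cP_1$ consist of those with $\Psi_{LL}>1/2$, and $\cP_2$ of the others. If $j=r$, use Claim~\ref{cl:j} to choose a vertex $x_0$, with long lines $L_1,\dots,L_r$, such that for almost all $y$ disjointness is a bijection between the long lines through $x_0$ and those through $y$. Let $\cP_i$ consist of the long lines that miss $L_i$ and no other $L_{i'}$. In each case almost all vertices are good.

There are $j$ indices $i$ with $a_i=1$. For each of them only $o(k^2)$ pairs of lines in $\cP_i$ meet, since a common vertex is not good. For almost all $(x,y)$ these indices thus account for all $j$ disjoint pairs in \eqref{eq:j}, so $W_{LM}=T_{LM}$ whenever $L\ni x$ and $M\ni y$. In particular, apart from lines of total order $o(n)$, every line of $\cP$ contains a neighbor of almost every vertex, and so has order at least $(\nu-o(1))k$. Remove the other lines from $\cP$.

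Now $|\cP|=O(k)$, almost all vertices are still good, and $W_{LM}=T_{LM}$ for all but $o(k^2)$ pairs in $\cP$. Remove the $o(k)$ lines that violate one of the last two conditions of $(*)$. This spoils only $o(k)$ vertices on each remaining line. Counting the intersections of $L\in\cP_i$ with the lines of $\cP_{i'}$ gives
\begin{equation}\label{eq:count}
T_{ii'}|\cP_{i'}|=(a_{i'}-\delta_{ii'})|L|+o(k),
\end{equation}
where $\delta_{ii'}$ is the Kronecker symbol. Since $r\ge2$, this gives the first condition.
\end{proof}

By \eqref{eq:count}, $s_2<s_1$ if $j=1$, and all $s_i$ are equal if $j=r\ge3$. So either the $s_i$ are distinct, or $j=r$ and all of them equal $1/r$.

\medskip\noindent\emph{The exceptional vertices.}

The long lines outside $\cP$ have total order $o(n)$, so for each fixed $\varepsilon>0$ only $o(k)$ of them have order at least $\varepsilon k$. Suppose that $\ell_L\to\ell>0$ for some choice of lines $L$. Then $L$ has a vertex at which all other lines outside $\cP$ have order $o(k)$. By \eqref{eq:ell}, $\ell=1-\sum b_is_i$ for some integers $0\le b_i\le t$. Hence there is $\varepsilon_0>0$ such that every line has order $o(k)$ or at least $\varepsilon_0k$.

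Increasing $\eta$, while keeping $\eta=o(1)$, we may assume that every long line has order at least $\varepsilon_0k$. Then only $o(k)$ long lines are outside $\cP$, and Claim~\ref{cl:classes} remains true.

For a long line $M$ and $x\notin M$, put $\varphi(x,M)=(Y\chi_M)_x$. Each row of $Y$ has $o(k)$ non-zero entries, and by Lemma~\ref{lem:lines} only $O(1)$ of them are on any one long line. So $\varphi$ is bounded, and for each $x$ it vanishes for all but $o(k)$ lines $M$. If $x$ is good, then $\varphi(x,M)\ge0$.

Let $x$ be good and $x\notin M\in\cP$. All but $o(k)$ vertices $y\in M$ have the following properties: $y$ is good and not adjacent to $x$; $(Y^2)_{xy}=0$; and every long line $M'\ne M$ through $y$ has $\varphi(x,M')=0$ and $W_{LM'}=T_{LM'}$ for all long lines $L\ni x$. For these $y$, equation \eqref{eq:basic} becomes
\begin{equation}\label{eq:exact}
\sum_{L\ni x}(T_{LM}-W_{LM})=\varphi(x,M)+\sum_{L\ni x}\varphi(y,L).
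\end{equation}
All terms on the right are non-negative. Given distinct $L,M\in\cP$, by $(*)$ the left side equals $T_{LM}-W_{LM}$ for all but $o(k)$ vertices $x\in L$. Therefore
\begin{equation}\label{eq:le}
W_{LM}\le T_{LM}\quad\text{for all distinct }L,M\in\cP.
\end{equation}

\begin{claim}\label{cl:every}
The remaining long lines can be added to the sets $\cP_i$ so that $(*)$ still holds.
\end{claim}

\begin{proof}
It suffices to treat an arbitrary sequence of long lines $L\notin\cP$ along a subsequence, so let $\ell_L\to\ell>0$. For all but $o(k)$ vertices $x\in L$, the other long lines through $x$ are in $\cP$. Let $b_i(x)$ of them be in $\cP_i$, and put $m_i=a_i-b_i(x)$. Comparing \eqref{eq:ell} at $x$ and at a good vertex gives, for large $n$,
\[
\ell=\sum m_is_i,\qquad\ell^2=\sum m_is_i^2.
\]
If $a_i=1$, then $m_i\in\{0,1\}$ by \eqref{eq:le}. If $j\le1$, then also $m_1\ge0$, because $\ell>0$ and because $s_2<s_1$ when $j=1$. So all $m_i$ are non-negative integers. The two equations then force one of them, say $m_{i(x)}$, to be $1$ and the others to be $0$. In particular $\ell=s_{i(x)}$.

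By $(*)$, both $\ell_M$ and $v_M$ vary by $o(1)$ as $M$ ranges over $\cP_{i'}$. By \eqref{eq:Psi}, so does $\Psi_{LM}$. By Lemma~\ref{lem:error}, $W_{LM}$ thus equals one integer $w_{i'}$ for all but $o(k)$ lines $M\in\cP_{i'}$. Hence
\[
w_{i'}|\cP_{i'}|=\sum_{x\in L}b_{i'}(x)+o(k).
\]
If the $s_i$ are distinct, then $i(x)$ is a constant $i$. Otherwise $|\cP_{i'}|=|L|+o(k)$ by \eqref{eq:count}. In that case the average of the $0/1$ function $b_{i'}$ is within $o(1)$ of an integer, so again $i(x)$ is a constant $i$ for all but $o(k)$ vertices $x\in L$. Comparing with \eqref{eq:count} gives $w_{i'}=T_{ii'}$. Together with \eqref{eq:le}, this shows that $(*)$ holds for $L$ once it is added to $\cP_i$.
\end{proof}

Now $\cP$ contains all long lines, and \eqref{eq:exact} and \eqref{eq:le} hold for the enlarged sets. Suppose that a vertex is on $b_i$ lines of $\cP_i$. Then $\sum(a_i-b_i)s_i=0$ by \eqref{eq:ell}, and $b_i\le1$ whenever $a_i=1$. As $0<s_2<s_1$ when $j=1$, this forces $b_i=a_i$ for all $i$. So every vertex is good.

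Suppose that distinct long lines $L,M$ have $T_{LM}=1$ and $W_{LM}=0$. For each $y$, only $o(k)$ lines $L'$ have $\varphi(y,L')\ne0$. So \eqref{eq:exact} gives
\[
\varphi(x,M)+\varphi(y,L)=1
\]
for all but $o(k^2)$ pairs $(x,y)\in L\times M$. Hence, with $o(k)$ exceptions on each line, one of the two summands is always $1$ and the other is always $0$. This contradicts
\[
\sum_{x\in L}\varphi(x,M)=\chi_L^\top Y\chi_M=\sum_{y\in M}\varphi(y,L).
\]
Thus $W_{LM}=T_{LM}$ for all distinct long lines. By \eqref{eq:exact}, $\varphi$ vanishes identically. An edge $xz$ on no long line would give $\varphi(x,M)\ge1$ for a long line $M\ni z$. So every edge is on a long line.

Therefore $G$ is the block graph of the design whose points are the long lines and whose blocks are the vertices. If $j=0$, this is a $2$-$(v,r,1)$ design. If $j=1$, its restriction to $\cP_1$ is a $2$-$(v,r-1,1)$ design of which $\cP_2$ is a resolution, so $G$ is a Ge--Koolen graph. If $j=r$, then $G$ is a grid for $r=2$ and a Latin square graph for $r\ge3$. This contradicts the choice of the sequence.
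\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:four}]
Let $\delta$ be as in Theorem~\ref{thm:main}. We show that $G$ has at most $\delta n$ singular vertices if $C$ is large.

(a) A clique contained in no line of the space has at most $t^2-t+1<h$ vertices. So every line of $G$ is a line of the space, and no vertex is singular.

(b) Let $\tau$ be the eigenvalue. Let $m=\lceil2t/\delta\rceil$, and take rapidly increasing constants $h=H_0<H_1<\dots<H_m$. For some $i<m$, at most $\delta n/2$ vertices are on a line with order in $[H_i,H_{i+1})$. Let $X$ be the set of the other vertices, and let the long lines be those of order at least $H_{i+1}$. The matrix $Y-(\tau+1)I=A-\tau I-BB^\top$ has rank at most $(1/C+t/H_{i+1})n$. Each of its columns has $O(H_i)$ non-zero entries in the rows indexed by $X$. A column basis meets every non-zero row, so at most $O(H_i)(1/C+t/H_{i+1})n\le\delta n/2$ of these rows are non-zero. If row $x$ is zero, then each neighbor of $x$ is on exactly one long line through $x$. So $x$ is on no other line and is not singular.

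(c) By Lemma~\ref{lem:lines}(iv), every line has order at least $\lambda_{\min}-O(1)$. An edge on two lines would therefore have $\lambda$-value at least $2\lambda_{\min}-O(1)$.

(d) If some vertex is on fewer than $t$ lines, then \eqref{eq:sums} and the Cauchy--Schwarz inequality show that the average $\lambda$-value is at least $k/(t-1)-O(1)$. So every vertex is on $t$ lines, and none is singular by Lemma~\ref{lem:lines}(ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:scheme}]
Consider a sequence of such graphs with $n\to\infty$. Every class of the scheme is a connected graph of diameter at most $d$, so its valency tends to infinity. In particular $G\in\cG_t$. On each class $R$ contained in $G$, the function $\lambda$ takes a single value $\lambda_R$. By Lemma~\ref{lem:lines}, a vertex is on only $O(\lambda_R+1)$ edges with this value. So $\lambda_{\min}\to\infty$, and the orders of all lines tend to infinity. Also $n/k\to\infty$, since the graphs in Theorem~\ref{thm:all}(I) with $n/k$ bounded have edges with bounded $\lambda$-value.

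Let $C_0$ bound the error term in Lemma~\ref{lem:lines}(iv). For $(x,y)\in R$, count the common neighbors $z$ of $x$ and $y$ with $\lambda(x,z)<\lambda_R-2C_0$. The count is a sum of intersection numbers, so it depends only on $R$. By Lemma~\ref{lem:lines}(iii), some pair in $R$ lies on exactly one line, and for this pair the count is $O(1)$. For a pair in $R$ on two lines $L$ and $M$, it would be at least $|L|-O(1)$, because $|M|\to\infty$. Hence no vertex is singular, and Theorem~\ref{thm:main} applies.

In a non-square grid or a large Ge--Koolen graph, the edges with one of the two $\lambda$-values form a disjoint union of cliques, which contradicts primitivity. A square grid is a Latin square graph.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

Our proofs use compactness, so they give no explicit value for $\delta$ in Theorem~\ref{thm:main}. Some hypothesis on singular vertices is necessary. In proper clique extensions of large members of the four families with $n/k$ large, and in the large twisted Latin square graphs of Ge and Koolen~\cite{GK}, every vertex is singular.

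We do not have an exact classification of all of $\cG_t$. When $n$ has order $k^2$ and a positive proportion of the vertices is singular, we prove only the approximate description in Theorem~\ref{thm:all}(II), and we do not know which matrices $(w_{ij})$ occur. Nor do we settle, for these graphs, the question of Koolen, Gebremichel, Yang and Yang~\cite{KGYY} whether $t^2(t-1)$ can be replaced by $t^2$ in Theorem~\ref{thm:mu}.

\end{document}
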